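\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}

\title{Multipartite nearly orthogonal sets without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a field $\F$ and integers $d$, $k$ and $\ell$, consider sets $A \subseteq \F^d$ of non-self-orthogonal vectors in which any $\ell+1$ subsets of size $k+1$ have pairwise orthogonal representatives. Extending work of Haviv, Mattheus, Milojevi\'c and Wigderson, Nenadov and Verlinde showed that if $\F$ has characteristic $p>0$ and $d \ge k \ge \ell+1$, then such a set can have $d^{\delta k/\log k}$ elements, where $\delta = \delta(p,\ell)>0$. Their argument combines spectral properties of orthogonality graphs with an iterated asymmetric container lemma. We give a short, self-contained proof of this theorem, with an explicit $\delta$, that needs neither eigenvalues nor containers. It rests on an elementary count showing that the pairwise inner products of up to $k/2$ random vectors in $\F_p^k$ can be treated as independent, at an affordable cost.
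\end{abstract}

\section{Introduction}

Let $\F$ be a field and equip $\F^d$ with the form $\langle u,v\rangle = \sum_i u_iv_i$. A set of non-self-orthogonal vectors in $\F^d$ is \emph{$(k,\ell)$-nearly orthogonal} if among any $k+1$ of its members one can find $\ell+1$ that are pairwise orthogonal. We write $\alpha(d,k,\ell,\F)$ for the maximum size of such a set. All logarithms are to base $2$.

Over the reals, the study of this quantity goes back to Erd\H{o}s. Rosenfeld~\cite{Ros} showed that $\alpha(d,2,1,\mathbb{R}) = 2d$, while Alon and Szegedy~\cite{AS} used tensor products of random vectors to obtain $\alpha(d,k,\ell,\mathbb{R}) \ge d^{\Omega(\log k/\log\log k)}$ for fixed $\ell$. Balla~\cite{Bal} reached the same bound under the bipartite requirement that there be an orthogonal pair between any two subsets of size $k+1$.

Finite fields entered the picture through work of Codenotti, Pudl\'ak and Resta~\cite{CPR} on circuit complexity, and there much larger sets are known. Chawin and Haviv~\cite{CH} proved $\alpha(d,k,1,\F_2) \ge d^{\Omega(k/\log k)}$ for $d \ge k \ge 2$, by a linear-algebraic argument particular to $\F_2$. The exponent cannot be improved by more than a factor of order $\log k$, since the Erd\H{o}s--Szekeres bound~\cite{ES} gives $\alpha(d,k,1,\F) < \binom{d+k}{k}$. Haviv, Mattheus, Milojevi\'c and Wigderson~\cite{HMMW} established the lower bound $d^{\Omega(k/\log k)}$ in every positive characteristic, both for each fixed $\ell$ and for the bipartite problem.

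Nenadov and Verlinde~\cite{NV} merged the two problems. They defined $\beta(d,k,\ell,\F)$ to be the largest size of a set $A \subseteq \F^d$ of non-self-orthogonal vectors with the following property: whenever $A_1,\dots,A_{\ell+1} \subseteq A$ are sets of size $k+1$, not necessarily disjoint, some vectors $v_1 \in A_1, \dots, v_{\ell+1} \in A_{\ell+1}$ are pairwise orthogonal. The purpose of this note is to give a simple proof of their main theorem, which we state with the constant our argument produces.

\begin{thm}\label{thm:main}
Let $p$ be a prime, let $\ell \ge 1$ be an integer, and put $\delta = \frac{1}{24}(\ell+1)^{-4}p^{-\binom{\ell+1}{2}}$. If $\F$ is a field of characteristic $p$ and $d \ge k \ge \ell+1$ are integers, then
\[
    \beta(d,k,\ell,\F) \ge d^{\delta k/\log k}.
\]
\end{thm}

\noindent
The cases $\ell=1$ and $A_1 = \dots = A_{\ell+1}$ correspond to the two bounds of Haviv et al., so these receive an elementary proof as well.

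The proofs in \cite{HMMW} and \cite{NV} start from the eigenvalues of the orthogonality graph and use them to control its vertex subsets. Haviv et al.\ do this with a counting method of Alon and R\"odl~\cite{AR} and with hypergraph containers~\cite{BMS,ST}. Nenadov and Verlinde, whose proof is the only earlier one of the multipartite statement that we know of, first count cliques using the expander mixing lemma. They then iterate a version of the asymmetric container lemma of Campos, Coulson, Serra and W\"otzel~\cite{CCSW}. Both papers finish with the random tensor products of Alon and Szegedy.

We keep the random tensor products and replace everything that precedes them. Instead of describing subsets of the orthogonality graph, we look directly at the distribution of the inner products in a random sample. Two observations suffice.
\begin{enumerate}
    \item Any event concerning the pairwise inner products of $n \le k/2$ random non-self-orthogonal vectors in $\F_p^k$ is at most $(2p)^n$ times as likely as it would be if these products were independent and uniform (Lemma~\ref{lem:gram}).
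    \item If the products were independent and uniform, then $\ell+1$ groups of $n/(\ell+1)$ vectors would lack pairwise orthogonal representatives with probability $2^{-\Omega(n^2)}$. This is because a balanced complete $(\ell+1)$-partite graph on $n$ vertices contains $\Omega(n^2)$ edge-disjoint copies of $K_{\ell+1}$.
\end{enumerate}
The gain in the second observation far outweighs the loss in the first, and a union bound completes the proof. Section~\ref{sec:gram} contains the first observation. In Section~\ref{sec:sets} we add the second and deduce Theorem~\ref{thm:main}.

\section{Inner products of random vectors}\label{sec:gram}

It has long been known that inner products of random vectors over a finite field can imitate a random graph. Pudl\'ak, R\"odl and Savick\'y~\cite{PRS} obtained Ramsey graphs in this way, and Conlon and Ferber~\cite{CF} used a related construction for multicolour Ramsey numbers. To quantify the resemblance, one counts the sequences of vectors with a prescribed Gram matrix. Exact formulas in odd characteristic go back to Carlitz~\cite{Car}, but a crude upper bound is enough for us.

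Let $\mG_n$ be the set of all functions $g \colon \binom{[n]}{2} \to \F_p$, which we call \emph{patterns}; thus $|\mG_n| = p^{\binom n2}$. The pattern of a sequence of vectors $(v_1,\dots,v_n)$ is the function $\{i,j\} \mapsto \langle v_i,v_j\rangle$. Let $Q$ be the set of non-self-orthogonal vectors in $\F_p^k$. As noted in \cite{HMMW}, we have $|Q| \ge p^{k-1}$: changing the last coordinate of $v$ from $0$ to $1$ changes $\langle v,v\rangle$, so at least one of these two vectors lies in $Q$.

\begin{lem}\label{lem:gram}
Suppose $k \ge 2n$, and let $v_1,\dots,v_n$ be independent uniformly random elements of $Q$. Then for every $\mB \subseteq \mG_n$,
\[
    \Pr\big[\text{the pattern of } (v_1,\dots,v_n) \text{ lies in } \mB\big] \le (2p)^n \, \frac{|\mB|}{|\mG_n|}.
\]
\end{lem}

\noindent
We count by choosing a basis first and the remaining vectors from its span. This is how Conlon and Ferber~\cite{CF} count tuples whose Gram matrix is zero.

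\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Fix $g \in \mG_n$ and $B \subseteq [n]$. We count the sequences $(u_1,\dots,u_n)$ of vectors in $\F_p^k$ which have pattern $g$ and for which $(u_i)_{i \in B}$ is a basis of the span of $u_1,\dots,u_n$. Relabel the indices so that those in $B$ come first, and choose the vectors in order.

If $j \le |B|$, then $u_j$ has prescribed inner products with the $j-1$ linearly independent vectors before it, which leaves at most $p^{k-(j-1)}$ choices. If $j > |B|$, then $u_j$ lies in the span of the first $|B|$ vectors, which leaves at most $p^n$ choices. As $k \ge 2n$, this is again at most $p^{k-(j-1)}$.

Multiplying over $j$ and summing over the $2^n$ sets $B$, we see that at most $2^n p^{kn-\binom n2}$ sequences have pattern $g$. Since $|Q|^n \ge p^{kn-n}$, the random sequence has pattern $g$ with probability at most $(2p)^n p^{-\binom n2}$. Now sum over $g \in \mB$.
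\end{proof}

\section{Large nearly orthogonal sets}\label{sec:sets}

Write $r = \ell+1 \ge 2$ and $c = r^{-4}p^{-\binom r2}$, so that $\delta = c/24$. Given a positive integer $s$, put $n = rs$ and split $[n]$ into $r$ consecutive blocks of size $s$. A \emph{transversal} is a subset of $[n]$ with exactly one element in each block. We call a pattern $g \in \mG_n$ \emph{bad} if there is no transversal $T$ such that $g$ vanishes on all of $\binom T2$, and we call a sequence of $n$ vectors bad if its pattern is. In other words, a sequence is bad if its $r$ blocks have no pairwise orthogonal representatives. The next lemma is our substitute for the container argument of \cite{NV}.

\begin{lem}\label{lem:bad}
Suppose $n = rs$ and $k \ge 2n$. A sequence of $n$ independent uniformly random elements of $Q$ is bad with probability at most $(2p)^n \, 2^{-cn^2}$.
\end{lem}

\noindent
Lemma~\ref{lem:gram} turns this into a question about the binomial random graph $G(n,1/p)$, which the standard edge-disjoint packing argument answers.

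\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Let $\mT$ be a maximal family of transversals, any two of which have at most one common element. By maximality, each of the $s^r$ transversals shares a pair of elements with some member of $\mT$. A given member shares a pair with at most $r^2s^{r-2}$ transversals, so $|\mT| \ge s^2/r^2 = n^2/r^4$.

Let $g \in \mG_n$ be uniformly random. The sets $\binom T2$ with $T \in \mT$ are pairwise disjoint, so the events that $g$ vanishes on them are independent, and each has probability $p^{-\binom r2}$. The proportion of bad patterns is therefore at most
\[
    \Big(1-p^{-\binom r2}\Big)^{n^2/r^4} \le e^{-cn^2} \le 2^{-cn^2},
\]
and Lemma~\ref{lem:gram} gives the claim.
\end{proof}

It remains to take random tensor products, as in Alon and Szegedy~\cite{AS}. Our treatment of small $k$, of repeated vectors and of overlapping subsets follows \cite{CH,HMMW}.

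\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\F_p$ is a subfield of $\F$, it is enough to bound the finite number $\beta = \beta(d,k,\ell,\F_p)$. Any $r$ sets of size $k+1 \ge r$ have distinct representatives, so the standard basis shows that $\beta \ge d$. This settles the case $k \le 1/\delta$, and we may thus assume $k \ge \max\{2p,2r\}$. Put
\[
    s = \left\lfloor \frac{k}{2r} \right\rfloor, \qquad n = rs, \qquad m = \left\lfloor \frac{\log d}{\log k} \right\rfloor, \qquad N = n\beta.
\]
Then $n \le k/2$ and $k^m \le d$. As $\lfloor x \rfloor \ge x/2$ for $x \ge 1$, we also have $n \ge k/4$ and $m \ge \log d/(2\log k)$.

\paragraph{Bad sequences are unavoidable.}
We claim that for any non-self-orthogonal $w_1,\dots,w_N \in \F_p^d$ there are distinct indices $i_1,\dots,i_n$ such that $(w_{i_1},\dots,w_{i_n})$ is bad. If some vector occurs at least $n$ times, then $n$ of its copies form a bad sequence, because it is not orthogonal to itself. Otherwise there are more than $\beta$ different vectors among the $w_i$. By the definition of $\beta$, they contain sets $A_1,\dots,A_r$ of size $k+1$ with no pairwise orthogonal representatives. Since $k+1 \ge rs$, we can greedily pick pairwise disjoint subsets $A_j' \subseteq A_j$ of size $s$. Listing $A_1',\dots,A_r'$ one after another gives a bad sequence.

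\paragraph{Bad sequences are unlikely.}
Choose vectors $v_{i,z} \in Q$, for $i \in [N]$ and $z \in [m]$, independently and uniformly at random. Let $w_i = v_{i,1} \otimes \dots \otimes v_{i,m}$ be the vector whose coordinate indexed by $(a_1,\dots,a_m) \in [k]^m$ is $\prod_{z} (v_{i,z})_{a_z}$. Padding with zeros, we regard $w_i$ as an element of $\F_p^d$. By the distributive law,
\begin{equation}\label{eq:tensor}
    \langle w_i,w_j\rangle = \prod_{z=1}^m \langle v_{i,z},v_{j,z}\rangle \qquad \text{for all } i,j \in [N].
\end{equation}
In particular, no $w_i$ is self-orthogonal.

Fix distinct indices $i_1,\dots,i_n$. By \eqref{eq:tensor}, two tensor products are orthogonal as soon as they are orthogonal in one factor. Hence $(w_{i_1},\dots,w_{i_n})$ can be bad only if $(v_{i_1,z},\dots,v_{i_n,z})$ is bad for every $z \in [m]$. These $m$ events are independent, and Lemma~\ref{lem:bad} bounds the probability of each. On the other hand, the claim says that in every outcome one of the at most $N^n$ choices of indices gives a bad sequence. The union bound thus yields
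\[
    1 \le N^n \Big( (2p)^n \, 2^{-cn^2} \Big)^m .
\]
Taking $n$-th roots, and using $n \le d \le \beta$ and $(2p)^m \le k^m \le d \le \beta$, we get
\[
    2^{cnm} \le n\beta\,(2p)^m \le \beta^3 .
\]
Finally, $nm \ge k\log d/(8\log k)$, and so $\beta \ge 2^{cnm/3} \ge d^{ck/(24\log k)} = d^{\delta k/\log k}$.
\end{proof}

\end{document}
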